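\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\F{{\cal F}}
\def\T{{\cal T}}
\def\cR{{\cal R}}
\def\one{{\bf 1}}
\begin{document}

\begin{center}
{\Large \bf Smooth integrability of geodesic flows\\[2pt]
on the closure of the elliptic geodesics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\section{Introduction and main results}

We prove the following theorem, which assumes nothing about the topology
of the manifold or the symmetries of the metric.

\begin{theorem}
Let $g_0$ be a smooth Riemannian metric on a closed manifold $M^n$,
$n\ge2$. Every $C^\infty$ neighbourhood of $g_0$ contains a metric $g$,
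conformal to $g_0$, whose unit covector bundle $SM$ contains an open
invariant set $\Omega$ such that

i) the geodesic flow of $g$ has $n$ globally defined $C^\infty$ first
integrals in involution, functionally independent at every point of
$\Omega$;

ii) $\Omega$ is foliated by Liouville tori and contains no closed geodesic;

iii) the closure of $\Omega$ contains every elliptic closed geodesic of $g$;

iv) if $g_0$ has an elliptic closed geodesic, then $\Omega$ is not empty.
\end{theorem}

Here are the definitions and the earlier results behind this statement.

Put $m=n-1$. We identify the unit covector bundles of conformal metrics by
rescaling. A closed geodesic is {\it elliptic} if its linearized Poincar\'e
map has $2m$ distinct eigenvalues, all on the unit circle. This property
persists under $C^2$-small changes of the metric. A geodesic flow is
(Liouville) integrable if it has $n$ first integrals in involution,
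including the Hamiltonian, that are independent on a dense open set.

Suppose that a local section of the flow contains a family of Lagrangian
tori $T^m\times D$, where $D$ is a closed $m$-dimensional cube, and that
the Poincar\'e map acts on this family as one Diophantine rotation
$(\theta,y)\to(\theta+\alpha,y)$. We call the union of the trajectories
through the family a {\it Liouville domain}. It has nonempty interior in
$SM$ and is foliated by invariant Lagrangian $n$-tori.

Theorem 1 rests on a local result.

\begin{theorem}
Let $\gamma$ be a closed geodesic of a smooth metric $g$, let $B$ be an
open ball meeting $\gamma$, and let $\varepsilon>0$.

i) If $\gamma$ is elliptic, then for every $r$ there is a smooth metric,
conformal to $g$, equal to $g$ outside $B$ and $\varepsilon$-close to $g$
in $C^r$, which has a Liouville domain within Hausdorff distance
$\varepsilon$ of $\gamma$ in $SM$.

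ii) For an arbitrary $\gamma$ the same holds with $r=1$.
\end{theorem}

Analytic integrability strongly restricts the topology of $M$, by theorems
of Kozlov \cite{K} and Taimanov \cite{T}. It also forces the topological
entropy to vanish, as was recently proved by Chen and Jiang \cite{CJ} and
by Liu, Liu and Zhang \cite{LLZ}. The examples of Butler \cite{Bu} and of
Bolsinov and Taimanov \cite{BT} show that these conclusions fail for smooth
integrals. This raises the question of which manifolds, and which metrics,
allow smooth integrals; see \cite{BT2,BM}. The examples in \cite{Bu,BT}
come from local symmetries, whereas a generic metric has no nontrivial
integrals polynomial in momenta, even locally \cite{KM}. Theorem 1 shows
that, on every manifold, smooth integrability of the elliptic part of the
flow is a $C^\infty$-dense property.

For general Hamiltonians, the analogue of Theorem 2 i) is obtained by
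cutting off the remainder of a Birkhoff normal form. A change of metric
cannot be localized in the momenta. Moreover, a Poincar\'e map depends on
$2n-2$ variables and a metric only on $n$, so for $n\ge3$ the problem of
prescribing this map is overdetermined. We therefore prescribe only its
conjugacy class, that of a single Diophantine rotation. The obstruction is
then one function of the $n-1$ actions. Its derivative with respect to the
metric is a transform of Radon type, which we invert using the caustics of
specially folded tori.

Several ideas are borrowed. R\"ussmann \cite{R} showed that a Diophantine
elliptic point without Birkhoff invariants is linearizable in the analytic
case. Treschev \cite{Tr} proposed to remove these invariants by choosing
the shape of a billiard. Guillemin \cite{G} combined a Radon transform with
the Nash--Moser method to construct Zoll surfaces. Proposition 1 is a
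conformal version of a theorem of Klingenberg and Takens \cite{KT}, and
Proposition 3 follows the passage from elliptic to flat periodic points of
area-preserving maps due to Gelfreich and Turaev \cite{GT}. Flat functions
are used to globalize the integrals as in \cite{Bu,BT}. For $n=2$, a
locally integrable non-separable analytic example was found by Corsi and
Kaloshin \cite{CK}.

We do not prove that every closed manifold carries a completely integrable
geodesic flow. The flow in Theorem 1 is completely integrable if the
elliptic closed geodesics of $g$ are dense in $SM$, but we cannot guarantee
this density. We do not even know a $C^\infty$ closing lemma for geodesic
flows with $n\ge3$; for $n=2$ see \cite{LU}.

\section{Jets of the Poincar\'e map}

Let $\gamma$ be a prime closed geodesic of $g$ and let $B$ be a ball
meeting it. All changes of metric in this section are conformal and
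supported in $B$. A point of $\gamma$ is {\it simple} if $\gamma$ passes
through it only once. All but finitely many points are simple.

Take Fermi coordinates $(t,q)$, $q\in\R^m$, along $\gamma$. A function
$V(t,q)$ supported near simple points is a function on $M$. We use $t$ as
time and put $z=(q,p)$. The geodesics of $(1+2V)g$ near $\gamma$ are then
governed by the Hamiltonian
$$
{\cal H}=-p_t=-1+\tfrac12|p|^2+\tfrac12\langle\cR(t)q,q\rangle-V+\dots
$$
Here $\cR$ is the curvature operator, and the dots are terms of order at
least three when $V$ is given order two. The function
$w=-\partial{\cal H}/\partial V$ is positive, and equals $1$ on $\gamma$
when $V=0$.

Let $P$ be the Poincar\'e map of the section $t=0$, and let $X_u$ denote
the Hamiltonian vector field of $u$. A variation $\dot V$ of $V$ gives
$$
\dot P=DP\cdot X_u,\qquad u(z)=-\int w\,\dot V(t,q_t(z))\,dt,
\eqno{(1)}
$$
where the integral is taken along the trajectory of $z$.

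To {\it rescale by} $\delta$ means to substitute $\delta z$ for $z$ and
$\delta^2V(t,q/\delta)$ for $V$, and to divide ${\cal H}+1$ by $\delta^2$.
As $\delta\to0$, the rescaled Hamiltonian converges on compact sets, with
all derivatives, to
$$
\tfrac12|p|^2+\tfrac12\langle\cR(t)q,q\rangle-V(t,q).
\eqno{(2)}
$$
Let $\Lambda_t$ be the linear flow of (2) with $V=0$, and put
$L_t=q\circ\Lambda_t$.

\begin{definition}
The geodesic $\gamma$ is $K$-general if there are simple points
$\gamma(t_i)\in B$, finite in number, such that for every $j\le K+1$ the
functions $f\circ L_{t_i}$, with $f$ homogeneous of degree $j$, span all
homogeneous polynomials of degree $j$ on $\R^{2m}$.
\end{definition}

This is an open condition on the maps $L_{t_i}$.

\begin{proposition}
a) A $C^\infty$-small change of the metric makes $\gamma$ a $K$-general
closed geodesic.

b) If $\gamma$ is $K$-general, then every symplectic $K$-jet fixing $0$
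and close to that of $P$ is the jet of the Poincar\'e map of a metric
$(1+2V)g$ with $V=O(|q|^2)$. Moreover, $V\to0$ in $C^\infty$ as the jet
tends to that of $P$.
\end{proposition}

{\sl Proof of Proposition.}
a) Let $\ell_t\subset(\R^{2m})^*$ be the Lagrangian subspace spanned by the
components of $L_t$. By duality, the condition in degree $j$ says that no
nonzero form of degree $j$ vanishes on all the $\ell_{t_i}$. It suffices to
arrange this for $j=K+1$.

A function $V$ equal to $\frac12\langle A(t)q,q\rangle$ near $\gamma$
replaces $\cR$ by $\cR-A$. Let $A$ be supported in a short interval
$(t',t'')$. This does not affect $\ell_t$ for $t\le t'$. Up to sign, the
variation of $\ell_{t''}$ is the quadratic form
$\int\langle AJ,J\rangle dt$ on the Jacobi fields $J$ vanishing at $t''$.
For $t$ slightly less than $t''$ the map $J\to J(t)$ is invertible on these
fields, so every quadratic form occurs. Hence $\ell_{t''}$ can be moved
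over an open set of Lagrangian subspaces. Their union has interior points,
so a given nonzero form does not vanish on all of them.

Apply this on successive short arcs in $B$. Each step lowers the dimension
of the space of forms vanishing on the subspaces already chosen, so
finitely many steps suffice.

b) Consider linear combinations of functions $\beta_i(t)f(q)$, cut off away
from $\gamma$. Here $\beta_i$ is a narrow bump at $t_i$ with integral $1$,
and $f$ is homogeneous of degree $2,\dots,K+1$. The Taylor series of the
function $u$ in (1) begins with $-\int\beta_i\,f\circ L_t\,dt$, which is
close to $-f\circ L_{t_i}$. These leading terms span in each degree. So the
map from the coefficients to the $K$-jet of $P$ is a submersion. This
proves the proposition.

\medskip

From now on $K\ge r\ge3$. The next proposition produces closed geodesics
that wind several times around $\gamma$.

\begin{proposition}
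Let $\gamma$ be $K$-general and let $A=DP(0)$ have finite order $N\ge2$.
Let $g_\rho=(1+2V_\rho)g$, where $V_\rho=O(|q|^2)$ and $V_\rho\to0$ in
$C^\infty$ as $\rho\to0$. Let $\tilde P_\rho$ be symplectic maps, converging
in $C^\infty$ near $0$, with the same $K$-jets at $0$ as the Poincar\'e maps
of $g_\rho$. Suppose that $\tilde P_\rho^N(z_\rho)=z_\rho$,
$z_\rho/\rho\to z_*$, and
$$
L_{t_i}(z_*-A^jz_*)\ne0\quad\mbox{for all $i$ and for } 0<j<N.
\eqno{(3)}
$$
Then, for small $\rho$, a change of $g_\rho$ of size $O(\rho^{K+2-r})$ in
$C^r$ makes the trajectory of $z_\rho$ a $K$-general closed geodesic whose
Poincar\'e map has the same $K$-jet at $z_\rho$ as $\tilde P_\rho^N$.
\end{proposition}

{\sl Proof of Proposition.}
Rescale by $\rho$. The flow converges to the linear one. On bounded sets
the Poincar\'e map differs from $\tilde P_\rho$ by $O(\rho^K)$ in every
$C^s$, and the same holds for the $N$-th iterates.

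By (3), the point $(t_i,L_{t_i}z_*)$ has a neighbourhood which the
trajectory of $z_*$ meets on its first turn and on none of the other $N-1$
turns. In these neighbourhoods use the functions
$\beta_i(t)f(q-L_{t_i}z_*)$, now with $1\le\deg f\le K+1$. As in
Proposition 1 b), the map from their coefficients to the $K$-jet of the
$N$-th iterate at $z_\rho/\rho$, including its value, is a submersion. This
holds uniformly for small $\rho$. So coefficients of size $O(\rho^K)$ remove
the discrepancy. Undoing the rescaling gives the bound in $C^r$.

On its first turn the new geodesic has simple points near the
$\gamma(t_i)$, and the linearized flow there tends to that of $\gamma$.
Hence it is $K$-general. This proves the proposition.

\medskip

Condition (3) holds for generic $z_*$. Indeed, the image of $1-A^j$ is a
nonzero symplectic subspace, so it does not lie in the Lagrangian subspace
$\ker L_{t_i}$. For the same reason, (3) holds for a generic point of any
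connected analytic submanifold that spans $\R^{2m}$.

\begin{proposition}
If $\gamma$ is elliptic, then an arbitrarily $C^r$-small change of the
metric creates a $K$-general closed geodesic, arbitrarily close to $\gamma$
in the Hausdorff distance, whose Poincar\'e map has the $K$-jet of the
identity.
\end{proposition}

{\sl Proof of Proposition.}
Write $\exp h$ for the time-one map of $h$, and put
$I_j=(q_j^2+p_j^2)/2$ and $\one=(1,\dots,1)$. By Proposition 1 we may assume
that $\gamma$ is $K$-general and that the eigenvalues of $DP(0)$ are roots
of unity without resonances of order $\le K+1$. By Birkhoff's theorem the
$K$-jet of $P$ is then that of
$$
C\circ\exp(a\cdot I+b(I))\circ C^{-1}.
$$
Here $C$ is a symplectic germ, $a/2\pi$ is rational, and the polynomial $b$
has no constant or linear terms. By Proposition 1 b) we may also assume
that $\det D^2b(0)\ne0$. Let $N$ be the order of $DP(0)$.

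Define $\tilde P_\rho$ by the same formula with $a$ replaced by
$a-\nabla b(\rho^2\one)$, and realize its $K$-jet by Proposition 1 b). All
points of the torus $I=\rho^2\one$ have period $N$. In the canonical
coordinates formed by the angles and $Y=I-\rho^2\one$, we have
$\tilde P_\rho^N=\exp h(Y)$, where $h$ has a nondegenerate critical point
at $0$. Proposition 2, applied to a generic point of this torus, gives a
$K$-general closed geodesic whose Poincar\'e map has the $K$-jet of
$\exp h(Y)$.

By the Morse lemma and a cotangent lift, there are canonical coordinates
$(X,Y)$ centred at this periodic point in which
$h=\frac12\sum\pm Y_j^2$. The linear maps
$$
\exp\Big(\tfrac12\sum\pm\big(Y_j^2+(2\pi/N')^2X_j^2\big)\Big)
$$
have order $N'$ and tend to $\exp h$ as $N'\to\infty$. Realize the $K$-jet
of one of them by Proposition 1 b). Then apply Proposition 2 again, taking
this map as $\tilde P_\rho$ for all $\rho$. Its $N'$-th iterate is the
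identity, which proves the proposition.

\section{Folded tori and the averaging operator}

On $\R^{2m}$ put $y_j=(q_j^2+p_j^2-1)^{1/2}$. For $y$ near $\one$, the
level sets $T_y$ are Lagrangian tori, with the usual angles $\theta$. Let
$R_\alpha$ be the linear rotation $\theta\to\theta+\alpha$.

\begin{proposition}
There is a polynomial symplectic map $\Phi_0(q,p)=(q+G(p),p)$, $G(0)=0$,
with the following properties. For a unit vector $\eta\in\R^m$ put
$F=\eta\cdot y\circ\Phi_0^{-1}$. There is a point
$z_\eta\in\Phi_0(T_\one)$, depending smoothly on $\eta$, such that

a) $F_p=0$ and $\det F_{pp}\ne0$ at $z_\eta$, so that the critical value
$\psi_\eta(q)$ of $F(q,\cdot)$ is defined for $q$ near $q(z_\eta)$;

b) the restriction of $\psi_\eta(q)$ to $\Phi_0(T_\one)$ has a
nondegenerate maximum at $z_\eta$, and no other critical point lying over
$q(z_\eta)$;

c) for any $\cR(t)$, let $q(t)$ be the projection of the point of
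$\Lambda_t\Phi_0(T_\one)$ near $z_\eta$ at which
$(F\circ\Lambda_t^{-1})_p=0$; then $q''(0)+\cR(0)q(0)\ne0$.
\end{proposition}

Note that $\psi_\eta-F$ vanishes, together with its differential, on the
$m$-manifold $\{F_p=0\}$. By b) this manifold is transverse to the torus.
Hence it meets each nearby torus $\Phi_0(T_y)$ in one point near $z_\eta$.
That point is critical for the restriction of $\psi_\eta$, and {\it the
critical value is $\eta\cdot y$}. The transversality also shows that $q(t)$
in c) is well defined.

\medskip

{\sl Proof of Proposition.}
All the conditions are open. So it suffices to find a smooth gradient $G$
vanishing near $0$, and then to approximate its potential by a polynomial.

Take a smooth function $\chi_0\ge0$, supported in $[1/2,2]$, whose maximum
$\chi_0(1)=1$ is unique and nondegenerate. Define $f$ on $\R^m$ by
$\nabla f(x)=\chi_0(|x|)\,x/|x|$. The function $\eta\cdot\nabla f$ has a
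nondegenerate maximum at $x=\eta$. Put
$$
G(p)=\kappa\nabla f(x),\qquad p=\one+\sigma x,\qquad\kappa=1/10,
$$
with $\sigma$ small. For $|x|\le2$ and $|q-\one|\le2\kappa$ we have, with
all derivatives in $(q,x)$,
$$
F=\eta\cdot q-\kappa\,\eta\cdot\nabla f(x)+O(\sigma).
\eqno{(4)}
$$
In this region the torus is the graph $q=\one+\kappa\nabla f(x)+O(\sigma)$.
The implicit function theorem gives a point $z_\eta$ with
$x=\eta+O(\sigma)$ that satisfies a). Also
$\psi_\eta=\eta\cdot q-\kappa+O(\sigma)$, so $z_\eta$ is a nondegenerate
maximum on the torus.

Consider any point of the torus lying over
$q(z_\eta)=\one+\kappa\eta+O(\sigma)$. If $|x|>2$, then $G=0$ and all
$p_j\ne0$. The torus projects regularly there, and $d\psi_\eta\ne0$, so the
point is not critical. If $|x|\le2$, then the point lies on the above graph
and $\nabla f(x)=\eta+O(\sigma)$. So $x$ is close to $\eta$, where $z_\eta$
is the only critical point. This proves b).

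For c), write the point as $\Lambda_t(q_0(t),p_0(t))$, with
$(q_0,p_0)\in\Phi_0(T_\one)$. Its defining equation is
$F_p=tF_q+O(t^2)$ at $(q_0,p_0)$, and
$$
q(t)=(1-\tfrac12t^2\cR(0))q_0(t)+tp_0(t)+O(t^3).
$$
Thus at $t=0$ we have $q''+\cR q=q_0''+2p_0'$ and
$F_{pq}q_0'+F_{pp}p_0'=F_q$. Since $F$ is constant on the torus, we may
differentiate $F(q_0,p_0)$ twice and combine the identities to get
$$
F_q\cdot(q''+\cR q)=F_{pp}(p_0',p_0')-F_{qq}(q_0',q_0').
$$
In terms of $x$ and $s=\sigma t$, the defining equation is $F_x=sF_q$ to
first order, and the right-hand side above is
$\sigma^2\big(F_{xx}(x_s,x_s)-F_{qq}(q_s,q_s)\big)$. By (4), as
$\sigma\to0$ the bracket tends to $\eta\cdot H^{-1}\eta$, where
$H=-\kappa D^2(\eta\cdot\nabla f)(\eta)$ is positive definite. This proves
the proposition.

\medskip

Below, $d$ denotes a sufficiently large integer depending only on $m$, and
$\|\cdot\|_s$ is the $C^s$ norm. We use the standard facts that products,
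compositions, inverses, flows and implicit functions satisfy {\it tame}
estimates \cite{H}: if the arguments stay in a small $C^d$ ball, then the
$C^s$ norm of the result is at most $C_s$ times one plus their $C^{s+d}$
norm.

By {\it data} we mean a smooth family $\D=(\Psi_t,w_t)$, $0\le t\le\tau$.
Here $\Psi_t$ is a symplectic embedding of a fixed neighbourhood of
$T_\one$ into $\R^{2m}$, and $w_t$ is a positive function on this
neighbourhood. Put $Q_t=q\circ\Psi_t$ and
$$
(\A V)(y)=(2\pi)^{-m}\int_0^\tau\!\!\int_{T^m}
V(t,Q_t(\theta,y))\,w_t(\theta,y)\,d\theta\,dt.
$$
For a given $\cR(t)$, the {\it reference data} are
$\Psi_t=\Lambda_t\Phi_0$, $w_t=1$.

Choose cutoffs $a_\eta(q)\ge0$, smooth in $\eta$, with small supports and
equal to $1$ near $q(z_\eta)$. Then choose a small $\tau$, a small cube
$D_0$ centred at $\one$, and a small $C^d$ neighbourhood ${\cal N}$ of the
reference data. By Proposition 4 we can do this so that the following holds
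for all data in ${\cal N}$, all $t$ and all $y\in D_0$.

1) The critical value $\psi_\eta(t,q)$ of $\eta\cdot y\circ\Psi_t^{-1}$
with respect to $p$ is defined on the support of $a_\eta$.

2) The function $\theta\to\psi_\eta(t,Q_t(\theta,y))$ has exactly one
critical point on the support of $a_\eta\circ Q_t$. It is a nondegenerate
maximum with value $\eta\cdot y$, and $a_\eta\circ Q_t=1$ there.

3) Let $q(t)$ be the image of this critical point under $Q_t$. Then
$|q''+\cR q|$ is bounded below by a positive constant.

We call $t\to(t,q(t))$ the {\it fold curve} of $(y,\eta)$.

\begin{definition}
A bounded open set $W\subset(0,\tau)\times\R^m$ is a control set over a
cube $D$ if, for some cube $D^+\subset D_0$ containing $D$ in its interior,

(C1) every fold curve with $y\in D^+$ meets $W$;

(C2) no nonzero continuous function supported in $D^+$ is orthogonal to
$\A V$ for all $V\in C_0^\infty(W)$.
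\end{definition}

\begin{proposition}
a) The reference data have a control set over some cube $D$.

b) Let $W$ be a control set over $D$ for $\D_*\in{\cal N}$. There are a
compact set $W'\subset W$ and a $C^d$ neighbourhood of $\D_*$ with the
following properties. For $\D$ in this neighbourhood there is a linear
operator $S$ such that $Sf$ is supported in $W'$, $\A Sf=f$ on $D$, and
$$
\|Sf\|_s\le C_s(\|f\|_{s+d}+\|\D\|_{s+d}\|f\|_d)\quad\mbox{for all }s.
\eqno{(5)}
$$
Every open subset of $W$ containing $W'$ is a control set over $D$ for
these data.

c) Let $Z$ be a closed set of measure zero that contains no arc of a fold
curve. If $W$ is a control set over $D$, then so is $W\setminus Z$.
\end{proposition}

{\sl Proof of Proposition.}
Suppose that (C1) holds for $\D_*$. Choose $\zeta\in C_0^\infty(W)$,
$\zeta\ge0$, positive somewhere on every fold curve with $y\in D^+$. Regard
$D^+$ as a subset of $\R^m/2\pi\Z^m$. Choose a function $0\le\chi\le1$
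supported in the interior of $D^+$ and equal to $1$ on a cube $D'$ that
contains $D$ in its interior. For $k\in\Z^m\setminus0$ and $\eta=k/|k|$ put
$$
V_k=e^{i\pi m/4}|k|^{m/2}\zeta(t,q)\,a_\eta(q)\,e^{i|k|\psi_\eta(t,q)}.
$$
For $h=\sum h_ke^{ik\cdot y}$ define
$$
\B h=\sum_{k\ne0}h_kV_k,\qquad \T h=\chi\A\B h+(1-\chi)h.
$$
The functions $\psi_\eta$, and hence these operators, depend on the data.
The operator $\B$ satisfies an estimate of the form (5), because
$\|e^{i\lambda\psi}\|_s\le C_s(\lambda^s+\lambda\|\psi\|_s)$ for
$\lambda\ge1$ and $\psi$ bounded in $C^1$.

Write $\A V_k=e^{ik\cdot y}\sigma_k(y)$. By 2) and the method of stationary
phase, $\sigma_k(y)$ is a classical symbol of order zero. Its principal
part is the integral of $\zeta$ along the fold curve against a positive
density, and so is positive. Thus $\T$ is an elliptic pseudodifferential
operator of order zero on the torus. In particular, the annihilator of its
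range is finite-dimensional and consists of smooth functions.

We also need the uniform bound
$$
\sup_k\|\sigma_k\|_{C^s(D^+)}\le C_s(1+\|\D\|_{s+d}).
\eqno{(6)}
$$
Near the critical point, the Morse lemma with parameters turns the phase
$\psi_\eta\circ Q_t-\eta\cdot y$ into $-|\xi|^2/2$, by a change of variables
that depends tamely on $\D$. Derivatives in $y$ then fall only on the
amplitude $b$, and we use
$$
\Big|\lambda^{m/2}\int e^{-i\lambda|\xi|^2/2}b(\xi)\,d\xi\Big|
\le C\|b\|_{m+1}.
$$
Away from the critical point the gradient of the phase is bounded below.
Each factor $|k|$ produced by a $y$-derivative is removed there by one
integration by parts in $\theta$, and $m$ more integrations remove
$|k|^{m/2}$. The total number of derivatives is at most $s+d$, and
interpolation gives (6).

Moreover, in any fixed low norm the symbols $\sigma_k$ depend continuously
on $\D\in C^d$, uniformly in $k$. Indeed, this holds for each $k$ and for
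the principal part, and the remainder is uniformly $O(1/|k|)$.

a) Take $W$ containing all the fold curves, and $D^+=D_0$. A function
supported in $D'$ and orthogonal to $\A C_0^\infty(W)$ annihilates the range
of $\T$. So such functions form a finite-dimensional space of smooth
functions. Its subspaces of functions supported in cubes shrinking to a
point decrease and have zero intersection. Hence one of them is zero. This
gives (C2) for a smaller cube.

b) Denote the operators for $\D_*$ by $\A_*$ and $\T_*$. Suppose that $u$
annihilates both the range of $\T_*$ and $\chi\A_*C_0^\infty(W)$. Then
$\chi u=0$ by (C2), and then $(1-\chi)u=0$. So $u=0$, and finitely many
functions $\chi\A_*V$ span a complement to the range of $\T_*$. It follows
that
$$
\T_*G+\chi\A_*G'=1,
$$
where $G$ is a pseudodifferential operator of order zero, and $G'$ is a
smoothing operator of finite rank with values in $C_0^\infty(W)$. Let $W'$
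be the union of the supports of $\zeta$ and of the values of $G'$. For
nearby data write $\T G+\chi\A G'=1+\Delta$.

Use the norms $|h|_s=\sum(1+|k|)^s|h_k|$. Consider any operator
$h\to\sum h_ke^{ik\cdot y}b_k(y)$, and put $M_s=\sup_k|b_k|_s$. The
inequality $(1+|k+l|)^s\le2(1+|k|)^s+C_s(1+|l|)^s$ bounds the $s$-norm of
the image of $h$ by $2M_0|h|_s+C_sM_s|h|_0$. Apply this to $G$ and to
$\T-\T_*$, using (6) and the continuity of the symbols. On one $C^d$
neighbourhood of $\D_*$ we obtain, for all $s$,
$$
|\Delta f|_0\le\tfrac12|f|_0,\qquad
|\Delta f|_s\le\tfrac12|f|_s+C_s(1+\|\D\|_{s+d})|f|_0.
$$
So the Neumann series for $(1+\Delta)^{-1}$ converges in every norm and
satisfies a tame estimate. Extend a real function $f$ to the torus by a
fixed extension operator, and put
$$
Sf={\rm Re}\,(\B G+G')(1+\Delta)^{-1}f.
$$
Then $\A Sf=f$ wherever $\chi=1$, and (5) holds.

This construction solves the equation on $D'$ as well. Hence (C2) holds on
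$D'$ for the nearby data and any open set containing $W'$. Condition (C1)
holds too, because their fold curves still meet $\{\zeta>0\}$.

c) A fold curve that meets $W$ has an arc in $W$, so it meets
$W\setminus Z$. The map $(t,\theta,y)\to(t,Q_t)$ is a submersion, so the
preimage of $Z$ has measure zero. Multiply $V\in C_0^\infty(W)$ by cutoffs
vanishing on smaller and smaller neighbourhoods of $Z$. By dominated
convergence, a continuous function orthogonal to
$\A C_0^\infty(W\setminus Z)$ is orthogonal to $\A V$. This gives (C2) and
completes the proof.

\section{The conjugacy equation and Liouville domains}

We need a form of the Nash--Moser theorem in which the threshold depends
polynomially on a small constant $\nu$.

Let $x$ range over smooth functions with a fixed compact support and with
$\|x\|_d<c$. Let $\F(x)$ be a smooth function on a compact domain, and let
$T(x)$ be linear operators. Assume that, for $\|x\|_{2d}\le1$ and all $s$,
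$$
\begin{array}{l}
\|\F(x)\|_s\le C_s(1+\|x\|_{s+d}),\qquad
\|D\F(x)v\|_0\le C\|v\|_d,\\[3pt]
\|\F(x+v)-\F(x)-D\F(x)v\|_0\le C\|v\|_d^2,\\[3pt]
\|T(x)f\|_s\le\nu^{-1}C_s(\|f\|_{s+d}+\|x\|_{s+d}\|f\|_d),\\[3pt]
\|D\F(x)T(x)f-f\|_0\le\nu^{-1}C\|\F(x)\|_d\|f\|_d.
\end{array}
\eqno{(7)}
$$
Assume also that all the functions $T(x)f$ are supported in one compact
subset of the interior of the support allowed for $x$.

\begin{lemma}
For every $k$ there is $\mu_*$, depending only on $k$, $c$, $d$, the
domains and finitely many of the constants $C,C_s$, with the following
property. If $\mu\ge\max(\mu_*,\nu^{-1})$ and $\|\F(0)\|_0\le\mu^{-10}$,
then $\F(x)=0$ has a smooth solution with $\|x\|_k\le\mu^{-7}$.
\end{lemma}

{\sl Proof of Lemma.}
We may assume $k\ge2d$. Put $\mu_j=\mu^{(3/2)^j}$. Let $J_j$ be the standard
smoothing at frequency $\mu_j$, followed by a fixed cutoff equal to $1$ on
the supports of all $T(x)f$. Define
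$$
x_0=0,\qquad v_j=T(x_j)\F(x_j),\qquad x_{j+1}=x_j-J_jv_j.
$$
We show by induction that $\|\F(x_j)\|_0\le\mu_j^{-10}$ and
$\|x_j\|_k\le\mu^{-7}$.

For $s\ge2d$, the bounds (7) give
$\|v_j\|_{s-2d}\le C_s\mu_j(1+\|x_j\|_s)$. Hence
$$
1+\|x_{j+1}\|_s\le C_s\mu_j^{2d+1}(1+\|x_j\|_s).
$$
With $b=4d+4$ this yields $1+\|x_j\|_s\le C'_s\mu_j^b$ for every $s$. We may
take $C'_s=1$ once $\mu\ge C_s$.

Fix $s$ large in terms of $k$ and $d$. Interpolation gives
$\|\F(x_j)\|_d\le C\mu_j^{-19/2}$, and so $\|v_j\|_0\le C\mu_j^{-17/2}$.
Interpolating again, we get $\|v_j\|_k\le C\mu_j^{-8}$. For large $\mu$ this
proves the bound on $x_{j+1}$. Finally,
$$
\begin{array}{rl}
\|\F(x_{j+1})\|_0&\le\|\F(x_j)-D\F(x_j)v_j\|_0
+C\|(1-J_j)v_j\|_d+C\|J_jv_j\|_d^2\\[3pt]
&\le C\big(\mu_j^{-18}+\mu_j^{3d-s+b+1}+\mu_j^{-16}\big)
\le\mu_j^{-15}=\mu_{j+1}^{-10}.
\end{array}
$$
This completes the induction. Since $\|v_j\|_0\le C\mu_j^{-8}$ and
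$\|v_j\|_s\le C_s\mu_j^{b+1}$ for every $s$, interpolation shows that $x_j$
converges in $C^\infty$. The lemma is proved.

\medskip

A $C^2$-small function $\varphi$ generates a symplectic map $\Phi_\varphi$
by the formula
$$
\Phi_\varphi(z)-z=X_\varphi\big((z+\Phi_\varphi(z))/2\big).
$$
Conversely, a symplectic map of a ball that is $C^1$-close to the identity
has such a generating function on a slightly smaller ball. The
Hamilton--Jacobi equation says that
$\dot\Phi_\varphi=D\Phi_\varphi\cdot X_u$ if and only if
$$
\dot\varphi(z)=u\big(z-\tfrac12X_\varphi(z)\big)+{\rm const}.
\eqno{(8)}
$$

We now name the situation to which the lemma will be applied. A {\it
channel} for a metric consists of the following objects.

1) A chart $(t,q)$, rescaled by a fixed $\delta$, that contains a slab
$0\le t\le\tau$. On the slab the rescaled Hamiltonian is close to (2) with
$V=0$, for some $\cR(t)$.

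2) The rescaled Poincar\'e map $P$ of the section $t=0$. It is defined on a
large ball and is $C^d$-close to the identity. The trajectories defining it
cross the interior of the slab only at their beginning.

3) A small vector $\alpha$ with
$|e^{ik\cdot\alpha}-1|\ge\nu|k|^{-m-1}$ for all $k\ne0$, and a $C^d$-small
function $\varphi$ supported in a fixed ball. We put
$\Phi=\Phi_0\Phi_\varphi$.

4) A cube $D$ and a control set $W$ over $D$ in the slab. The data are
formed by the flow in the slab composed with $\Phi$, and by the weight $w$
from (1). They are required to lie in ${\cal N}$.

The closeness in 1) is taken so strong that no arc of a fold curve is a
geodesic. This is possible by property 3) of fold curves. By
Proposition 5 b), all these requirements are open conditions on $\varphi$
and on the metric within its conformal class.

The {\it trace} of a channel is the compact subset of $M$ formed by the
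slab and the geodesic segments defining $P$. The channel is {\it solved} if
$$
\Phi^{-1}P\Phi=R_\alpha\quad\mbox{on}\quad {\bf A}=\bigcup_{y\in D}T_y.
\eqno{(9)}
$$
A solved channel defines a Liouville domain.

Given a channel, take as unknown $x=(V,\varphi')$. Here $V$ is supported in
a fixed compact neighbourhood of $W'$ in $W$. Multiply the metric by
$1+2\delta^2V$, and replace $\varphi$ by $\varphi+\varphi'$. Let $e$ be the
generating function of $E=R_\alpha^{-1}\Phi^{-1}P\Phi$. Define $\F(x)$ to be
the restriction of $e$ to ${\bf A}$, normalized to have mean zero. If
$\F(x)=0$, then $X_e=0$ on ${\bf A}$, and (9) holds.

\begin{proposition}
The map $\F$ satisfies (7). The constants are independent of $\nu$. Each of
them is uniform over channels whose data, rescaled Hamiltonians, maps $P$
and functions $\varphi$ lie in a sufficiently small $C^\infty$ neighbourhood
of given ones.
\end{proposition}

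{\sl Proof of Proposition.}
The first three estimates hold because $\F$ is built from flows,
compositions and inverses.

Consider a variation $(\dot V,\dot\varphi)$, and let $u$ correspond to
$\dot\varphi$ by (8). By (1), $\dot E=DE\cdot X_{\tilde u}$, where
$$
\tilde u=u-u\circ(R_\alpha E)-U,\qquad
U=\int_0^\tau w_t\,\dot V(t,Q_t)\,dt.
$$
Apply (8) to $E$. For $z\in{\bf A}$, the point $z-\frac12X_e(z)$ and its
image under $E$ are both within $C\|\F(x)\|_1$ of $z$. Therefore
$$
D\F(x)(\dot V,\dot\varphi)=u-u\circ R_\alpha-U+{\rm const}
+O\big(\|\F(x)\|_1(\|u\|_1+\|\dot V\|_1)\big)
\eqno{(10)}
$$
uniformly on ${\bf A}$. The mean of $U$ over $T_y$ is $(\A\dot V)(y)$.

Given $f$ with mean zero on ${\bf A}$, let $\bar f(y)$ be its mean over
$T_y$, and put $\dot V=-S\bar f$. Then $f+U$ has mean zero on each torus.
So the equation $u-u\circ R_\alpha=f+U$ can be solved on ${\bf A}$ by
Fourier series in $\theta$. This costs a factor $\nu^{-1}$ and at most
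$2m+2$ derivatives. Extend $u$ to a compactly supported function by a fixed
extension operator, and define $\dot\varphi$ by (8) with zero constant.

Put $T(x)f=(\dot V,\dot\varphi)$. After enlarging $d$, the fourth estimate
in (7) follows from (5), and the fifth from (10). This proves the
proposition.

\begin{corollary}
Suppose that a channel is solved for $g$. Then every conformal metric
sufficiently $C^\infty$-close to $g$ can be corrected by a conformal factor
supported in $W$ so that the channel is again solved. The correction and
the change of $\varphi$ tend to zero in $C^\infty$ as the metric tends to
$g$.
\end{corollary}

Indeed, $\nu$ is fixed and $\F(0)\to0$, so Lemma 1 applies for any $k$ and
any large $\mu$.

\begin{proposition}
Let $\gamma$ be an elliptic closed geodesic and let $B$ be a ball meeting
it. An arbitrarily $C^r$-small conformal change of the metric in $B$
creates a solved channel. Its trace lies in any prescribed neighbourhood of
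$\gamma$ in $M$, and its Liouville domain is arbitrarily close to $\gamma$
in the Hausdorff distance in $SM$.
\end{proposition}

{\sl Proof of Proposition.}
Let $d_0$ be twice the degree of $\Phi_0^{-1}$. It depends only on $m$. Fix
$$
K\ge\max\big(2r,\;11(m+1)d_0\big).
$$
By Proposition 3 we may assume that $\gamma$ is $K$-general and that $P$ has
the $K$-jet of the identity. Neither property is then affected by moving
the section. Place the section at a simple point in $B$. Choose $\tau$, $D$
and $W$ for the reference data of $\gamma$, by Proposition 5 a).

For small $\delta$ put $\epsilon=\delta^{d_0-1}$ and $\nu=\epsilon^{m+1}$.
The vectors $\alpha\in[0,2\pi]^m$ that violate the Diophantine condition in
3) form a set of measure $O(\nu)$. So the condition holds for some
$\alpha\in[\epsilon,2\epsilon]^m$. Consider the polynomial
$$
h_\delta(z)=\delta^2\,\alpha\cdot I\big(\Phi_0^{-1}(z/\delta)\big),
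$$
with the sign of the angles chosen so that
$\exp(\alpha\cdot I)=R_\alpha$. It has degree at most $d_0$ and no constant
or linear terms, and its coefficients are $O(\delta)$. By Proposition 1 b)
there are metrics $g_\delta$, tending to the given one in $C^\infty$, whose
Poincar\'e maps have the $K$-jets of $\exp h_\delta$.

Rescale by $\delta$. The map $\exp h_\delta$ becomes
$\Phi_0R_\alpha\Phi_0^{-1}$. The Poincar\'e map of $g_\delta$ differs from
it by $O(\delta^K)$ in every $C^s$ on a fixed large ball. With $\varphi=0$
we obtain channels for the metrics $g_\delta$. Their data converge in
$C^\infty$ to the reference data, and $\|\F(0)\|_0=O(\delta^K)$.

Put $\mu=\delta^{-K/11}$. For small $\delta$ we have
$\mu\ge\max(\mu_*,\nu^{-1})$ and $\|\F(0)\|_0\le\mu^{-10}$. Lemma 1, with
$k\ge r$ large, gives a solution with $\|x\|_k\le\delta^{7K/11}$. The
resulting channel is solved. In the original coordinates, the conformal
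factor differs from $1$ by $O(\delta^{2-r+7K/11})$ in $C^r$, which tends to
zero. The trace and the domain tend to $\gamma$ as $\delta\to0$. This
proves the proposition.

\medskip

Proposition 7 gives statement i) of Theorem 2. For statement ii), it
suffices to make $\gamma$ elliptic by a $C^1$-small change in $B$.

Take $V=\frac12\langle A(t)q,q\rangle$ on an arc of simple points in $B$,
cut off at distance $\sigma$ from $\gamma$. For any fixed $A$, this function
tends to zero in $C^1$ as $\sigma\to0$. So $\cR$ may be changed arbitrarily
on the arc. Narrow pulses of $\cR$ approximate all the shears
$(q,p)\to(q,p+Aq)$ with symmetric $A$. Taking $\cR=\lambda^2$ for a quarter
or for three quarters of a period conjugates them to the opposite shears,
in a time that is arbitrarily short for large $\lambda$. These shears
generate the symplectic group, and any time left over can be filled by one
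full period. Hence the linearized Poincar\'e map can be brought arbitrarily
close to any symplectic matrix, and in particular made elliptic. Theorem 2
is proved.

Since every closed Riemannian manifold has a closed geodesic, we obtain the
following.

\begin{corollary}
On every closed manifold of dimension $n\ge2$, the metrics with an elliptic
closed geodesic form a $C^2$-open and $C^1$-dense set. A $C^\infty$-dense
subset of it consists of metrics with a Liouville domain. Their geodesic
flows are not topologically transitive, and their closed geodesics are not
dense in $SM$.
\end{corollary}

In negative curvature there are closed geodesics that are
$\varepsilon$-dense in $SM$ for any $\varepsilon>0$. This gives one more
consequence.

\begin{corollary}
A closed negatively curved manifold acquires an $\varepsilon$-dense
Liouville domain after a smooth conformal change of its metric inside any
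prescribed ball.
\end{corollary}

\section{Infinitely many domains and the first integrals}

A new elliptic geodesic may lie entirely in the part of $M$ covered by the
domains already built. Then the change of metric needed near it destroys
those domains, and we must restore them without touching the new one.

A {\it system} is a metric conformal to $g_0$ together with a finite
sequence of solved channels, subject to two conditions. Their Liouville
domains are disjoint, and the closure of each control set $W_j$ is disjoint
from the traces of all later channels. We vary only the metric and the
functions $\varphi_j$. Near a given system, the tuples
$(g,\varphi_1,\dots,\varphi_l)$ satisfying the equations (9) form a complete
metric space in the $C^\infty$ topology, and the systems are open in it.

\begin{proposition}
Suppose that the metric of a system has an elliptic closed geodesic
$\gamma$ meeting an open set $U\subset SM$. Then there is an arbitrarily
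close system, with smaller control sets, that can be extended by one more
channel whose Liouville domain meets $U$.
\end{proposition}

{\sl Proof of Proposition.}
The curve $\gamma$ has measure zero in $M$. It contains no arc of a fold
curve, since no such arc is a geodesic. By Proposition 5 c) and b), we may
shrink the control sets $W_1,\dots,W_l$ so that their closures miss
$\gamma$. The cubes $D_j$ remain the same. In $SM$, the geodesic $\gamma$ is
disjoint from the old domains, which are compact and contain no closed
trajectory.

By Proposition 7, create a solved channel whose trace misses all the sets
$\overline W_j$, and whose domain meets $U$ and is disjoint from the old
domains. The change of metric can be taken arbitrarily small in $C^\infty$.

Now solve the old channels again by Corollary 1, in the order
$l,l-1,\dots,1$. The $j$-th correction is supported in $W_j$. So it does not
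affect the channels that come after the $j$-th, including the new one. All
the corrections are arbitrarily small. This proves the proposition.

\begin{proposition}
Every $C^\infty$ neighbourhood of $g_0$ contains a conformal metric $g$
with at most countably many disjoint Liouville domains, the closure of
whose union contains all elliptic closed geodesics of $g$.
\end{proposition}

{\sl Proof of Proposition.}
Let $U_1,U_2,\dots$ be a countable base of open sets in $SM$. We construct
nonempty open sets ${\cal C}_i$ of systems. Let ${\cal C}_0$ be the given
neighbourhood of $g_0$ in its conformal class, with no channels.

Suppose that the metric of some system in ${\cal C}_{i-1}$ has an elliptic
closed geodesic meeting $U_i$. Apply Proposition 8 to that system, keeping
its old part inside ${\cal C}_{i-1}$. Let ${\cal C}_i$ be a neighbourhood of
the extended system in which the interior of the new domain still meets
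$U_i$. If there is no such system, take for ${\cal C}_i$ a neighbourhood of
any element of ${\cal C}_{i-1}$.

In both cases we make ${\cal C}_i$ so small that the metric and each
function $\varphi_j$ vary over sets of diameter at most $2^{-i}$. We also
require that its closure lie in ${\cal C}_{i-1}$ after the new channel, if
any, is forgotten.

By completeness there are a smooth metric $g$ and functions $\varphi_j$ that
define an element of every ${\cal C}_i$. All the channels are solved for
$g$. If $g$ has an elliptic closed geodesic meeting $U_i$, then the first
case occurred at step $i$, because $g$ itself belongs to a system in
${\cal C}_{i-1}$. Hence some Liouville domain of $g$ meets $U_i$. This proves
the proposition.

\medskip

It remains to write down the integrals. On the $j$-th domain, the
coordinates $y_1,\dots,y_m$ extend along trajectories to smooth first
integrals. They are in involution, because their common level sets are
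Lagrangian. After an affine change, assume that $D_j=[-1,1]^m$, and put
$$
F_a^{(j)}=y_a\exp\Big(-\sum_{b=1}^m\frac1{1-y_b^2}\Big),
\qquad a=1,\dots,m.
$$
These functions extend by zero to smooth first integrals on $SM$. Their
Jacobian with respect to $y$ is analytic in the open cube and nonzero at
its centre. So they are independent on a dense open set of tori.

Choose $c_j>0$ so small that the series
$$
F_a=\sum_jc_jF_a^{(j)}
$$
converge in $C^\infty$, and extend $F_a$ homogeneously to $T^*M\setminus0$.
Since the domains are disjoint, $F_1,\dots,F_m$ and the Hamiltonian are in
involution. Let $\Omega$ be the union of those tori, interior to the
domains, on which these $n$ functions are independent. It is open,
invariant, and dense in the union of the domains.

This establishes statements i) and ii) of Theorem 1. Statement iii) follows
from Proposition 9. Statement iv) follows from iii), because an elliptic
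closed geodesic of $g_0$ persists for all nearby metrics.

\begin{thebibliography}{99}

\bibitem{BT} A. V. Bolsinov, I. A. Taimanov, Integrable geodesic flow with
positive topological entropy, arXiv:math/9905078.

\bibitem{BT2} A. V. Bolsinov, I. A. Taimanov, Integrable geodesic flows on
the suspensions of toric automorphisms, arXiv:math/9911193.

\bibitem{BM} K. Burns, V. S. Matveev, Open problems and questions about
geodesics, arXiv:1308.5417.

\bibitem{Bu} L. Butler, A new class of homogeneous manifolds with
Liouville-integrable geodesic flows, C. R. Math. Acad. Sci. Soc. R. Can.
21 (1999).

\bibitem{CJ} X. Chen, X. Jiang, A proof of the analytic entropy conjecture,
arXiv:2610.14065.

\bibitem{CK} L. Corsi, V. Kaloshin, A locally integrable non-separable
analytic geodesic flow, preprint.

\bibitem{GT} V. Gelfreich, D. Turaev, Universal dynamics in a neighborhood
of a generic elliptic periodic point, Regul. Chaotic Dyn. 15 (2010).

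\bibitem{G} V. Guillemin, The Radon transform on Zoll surfaces, Adv. Math.
22 (1976).

\bibitem{H} R. S. Hamilton, The inverse function theorem of Nash and Moser,
Bull. Amer. Math. Soc. 7 (1982).

\bibitem{KT} W. Klingenberg, F. Takens, Generic properties of geodesic
flows, Math. Ann. 197 (1972).

\bibitem{K} V. V. Kozlov, Topological obstructions to the integrability of
natural mechanical systems, Soviet Math. Dokl. 20 (1979).

\bibitem{KM} B. Kruglikov, V. S. Matveev, The geodesic flow of a generic
metric does not admit nontrivial integrals polynomial in momenta,
Nonlinearity 29 (2016).

\bibitem{LLZ} F. Liu, X. Liu, X. Zhang, Analytic Liouville integrable
geodesic flow has zero entropy, arXiv:2610.16640.

\bibitem{LU} X. Liu, R. Ures, A smooth closing lemma for geodesic flows on
closed surfaces, arXiv:2612.39613.

\bibitem{R} H. R\"ussmann, \"Uber die Normalform analytischer Hamiltonscher
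Differentialgleichungen in der N\"ahe einer Gleichgewichtsl\"osung, Math.
Ann. 169 (1967).

\bibitem{T} I. A. Taimanov, Topological obstructions to integrability of
geodesic flows on non-simply-connected manifolds, Math. USSR-Izv. 30
(1988).

\bibitem{Tr} D. Treschev, Billiard map and rigid rotation, Physica D 255
(2013).

\end{thebibliography}

\end{document}
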